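\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textbf{\arabic*.},ref=\arabic*}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\thet}{\vartheta}
\newcommand{\bthet}{\bar\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\hy}{\hat y}
\newcommand{\g}{\mathbf g}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathfrak D}
\newcommand{\wall}{\mathfrak d}
\newcommand{\bl}{\mathfrak s}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cd}[2]{(#1\,\|\,#2)}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\relint}{relint}

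\title{Theta functions beyond affine type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the theta functions of every skew-symmetrizable cluster algebra whose $\g$-vector fan is dense: each is a cluster monomial times a product of Chebyshev polynomials attached to rays of the mutation fan.
This extends results of Reading and Stella from acyclic affine type to a class that includes the extended affine types $E$ and almost all orbifolds.
The proof rests on a theorem about arbitrary exchange matrices, which says that on certain cones theta functions multiply like the orbit sums of a finite Weyl group.
Every irreducible finite Weyl group occurs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
{\small\tableofcontents}

\section{Introduction}
The theta functions of Gross, Hacking, Keel, and Kontsevich \cite{GHKK} are indexed by a lattice, and those indexed by points of the $\g$-vector fan are the cluster monomials.
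The others are defined by counting broken lines among infinitely many walls, and are hard to describe.

Reading and Stella \cite{RS} described them in acyclic affine type.
There the mutation fan has a single ray outside the $\g$-vector fan, the theta functions on that ray obey a Chebyshev recursion, and every theta function is a product of theta functions on rays.
Their proofs use an explicit root-theoretic model of the scattering diagram.
Mandel and Qin \cite{MQ} had obtained such a description for marked surfaces by identifying theta functions with bracelets, and they suggested that it might extend to orbifolds.
Cheung, Magee, Mandel, and Muller \cite{CMMM} found Chebyshev families of theta functions for certain quivers that contain a Kronecker subquiver.

We show that the description needs no model, and that the Chebyshev recursion is the rank-one case of a general phenomenon.
Informally, the results are these.
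\begin{itemize}
\item
\textbf{Theorem~\ref{dense}} proves the product formula and the Chebyshev relations whenever the $\g$-vector fan is dense.
It contains \cite[Theorems~3.3--3.5]{RS}.
By \textbf{Corollary~\ref{cases}}, it applies to all seeds of affine type, to the types $E_6^{(1,1)}$, $E_7^{(1,1)}$, $E_8^{(1,1)}$, and to orbifolds other than closed ones with a single puncture.
\item
\textbf{Theorem~\ref{orbit}} holds for every exchange matrix.
It attaches a finite Weyl group to each ``null cone'' and identifies the theta functions in the cone with orbit sums.
This gives all of their structure constants.
\item
\textbf{Theorem~\ref{compat}} locates the null cones when all theta functions are Laurent polynomials.
Finitely many vectors lie in a null cone exactly when Cao's $F$-invariant \cite{Cao} vanishes on all pairs of them.
\item
\textbf{Theorem~\ref{all W}} realizes every irreducible finite Weyl group.
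Thus Chebyshev polynomials do not suffice in general.
\end{itemize}

Several ideas are borrowed.
Expanding theta functions in chambers that approach a given cone is central to both \cite{MQ} and \cite{RS}, and the bi-infinite broken line that produces our reflections has a prototype in \cite[Section~4]{RS}.
The tautness of extremal broken lines, the transport of valuations along them, and theta reciprocity are due to \cite{CMMM}.
We prove the versions that we need, in our conventions.

We do not generalize the exchange-type identities or the generalized cluster structures of \cite{RS}.
Nor do we treat quantum theta functions, or compare the theta functions of an orbifold with the elements defined by its closed curves.

After fixing conventions in Section~\ref{back}, we state the results in Section~\ref{results}.
Section~\ref{tools} develops general facts about broken lines, and Section~\ref{proofs} contains the proofs.

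\section{Background}\label{back}

\subsection{Basic background}
Our conventions are those of \cite{RS}.
Let $B=[b_{ij}]$ be an $n\times n$ exchange matrix, with $d_ib_{ij}=-d_jb_{ji}$, where the $d_i^{-1}$ are positive integers with greatest common divisor $1$.
Let $V$ be a real vector space with basis $\alpha_1,\ldots,\alpha_n$, spanning a lattice $Q$.
Let $Q^+$ be the set of nonzero vectors of $Q$ with nonnegative coordinates.
The \newword{height} of a vector is the sum of its coordinates.
Put $\alpha_i^\vee=d_i^{-1}\alpha_i$, and for $\phi\in Q^+$ let $\phi^\vee$ be the primitive vector of $\bigoplus\Z\alpha_i^\vee$ on the ray of $\phi$.
The basis $\rho_1,\ldots,\rho_n$ of $V^*$ dual to the $\alpha_i^\vee$ spans a lattice $P$ and a cone $D$.
We regard $B$ as the map $V\to V^*$ sending $\alpha_j$ to $\sum_ib_{ij}\rho_i$, so that $\br{B\beta,\gamma}=-\br{B\gamma,\beta}$.
We write $[a]_+=\max(a,0)$.

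A point of a rational subspace of $V^*$ is \newword{generic} in that subspace if it lies in no smaller rational subspace.
Without qualification, ``generic'' means generic in $V^*$.

We work over $\QQ$ with principal coefficients.
(Polynomial identities among theta functions then pass to arbitrary coefficients by \cite[Proposition~2.5]{RS}.)
Monomials are written $x^\lambda y^\beta$ with $\lambda\in P$ and $\beta\in Q$, and $\hy^\beta=x^{B\beta}y^\beta$.
In a series $g\in x^\lambda\QQ[[\hy]]$, a term $cx^\lambda\hy^\beta$ has \newword{weight} $\beta$ and \newword{exponent} $\lambda+B\beta$.
The set of weights of nonzero terms is $\supp g$.
Inequalities between series are coefficientwise.
To work \newword{modulo order $K$} is to discard the weights of height greater than $K$.

\subsection{Scattering diagrams and theta functions}
A \newword{wall} is a rational polyhedral cone $\wall$ of codimension $1$ in $V^*$, with a primitive normal $\phi\in Q^+$, together with a series $f$ in $\hy^\phi$.
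Crossing the wall multiplies $x^\lambda y^\beta$ by $f^{\br{\lambda,\pm\phi^\vee}}$, where $\pm\phi$ is positive on the side that we leave.
A scattering diagram is a collection of walls, finitely many of which are nontrivial modulo each order.
We call it \newword{positive} if it is consistent and every $f$ has the form $(1+\hy^{j\phi})^c$ with $j,c\in\Z_{>0}$.
The cluster scattering diagram of $B$ can be taken to be positive \cite[Theorem~1.13]{GHKK}.
We use that diagram unless another is named.

Let $\lambda\in P$ and let $\chi$ be generic.
A \newword{broken line} for $\lambda$ ending at $\chi$ is a piecewise linear path $\bl\colon(-\infty,0]\to V^*$ with $\bl(0)=\chi$ and finitely many pieces.
Each piece is labeled by a term whose exponent is minus the velocity, and the first label is $x^\lambda$.
Bends occur on walls.
At a bend on $\phi^\perp$, a label with exponent $\kappa$ is multiplied by a term of $f^{|\br{\kappa,\phi^\vee}|}$, where $f$ is the product of the series of all walls through the bending point.
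The sum of the last labels is $\thet_{\chi,\lambda}$, and $\thet_{\chi,0}=1$.

A \newword{section} of degree $\lambda$ is a family of series $g_\chi\in x^\lambda\QQ[[\hy]]$, indexed by generic $\chi$, that are related by wall-crossing along paths.
We write $g_\pm$ for its value on $\pm D$.
Products of sections are sections.
In any consistent diagram, $(\thet_{\chi,\lambda})_\chi$ is a section \cite[Theorem~3.5]{GHKK}.
We write $\thet_\lambda$ both for this section and for the \newword{theta function} $\thet_{+,\lambda}=x^\lambda F_\lambda(\hy)$.
Let $\Theta$ be the set of $\lambda\in P$ such that $F_\lambda$ is a polynomial.

\subsection{Mutation and the $\g$-vector fan}\label{facts}
The \newword{mutation map} $\eta_k\colon V^*\to V^*$ appends the coordinates of a vector to $B$ as a column and mutates at $k$.
For a sequence $\mathbf k$ of indices we get a piecewise linear homeomorphism $\eta_{\mathbf k}$.
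We use four known facts.
\begin{enumerate}[label=(F\arabic*)]
\item
The \newword{mutation fan} $\F$, called $\F_{B^T}$ in \cite{RS}, is a complete fan of closed convex cones.
A set lies in a cone of $\F$ if and only if each of its images under the maps $\eta_{\mathbf k}$ lies in a closed orthant.
The maps $\eta_{\mathbf k}$ are linear on each cone and are isomorphisms of mutation fans \cite{universal}.
\item
The maximal $\g$-vector cones are the cones $\eta_{\mathbf k}^{-1}(D)$.
They belong to $\F$, and each is spanned by a basis of $P$, the $\g$-vectors of a cluster.
If $\lambda\in P$ and a generic $\chi$ lie in one such cone, then $\thet_{\chi,\lambda}=x^\lambda$ and $\thet_\lambda$ is the cluster monomial with $\g$-vector $\lambda$ \cite{GHKK,scatfan}.
Thus passing from $g_+$ to $g_\chi$ rewrites a function in that cluster.
\item
If $\Theta=P$, then the same holds for $\mu_k(B)$.
With primes referring to $\mu_k(B)$ and with $a=\br{\lambda,\alpha_k^\vee}$, we have
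\[F_\lambda(\hy)=\hy_k^{[a]_+}(1+\hy_k)^{-a}F'_{\eta_k\lambda}(\hy'),\]
where $\hy'_k=\hy_k^{-1}$ and $\hy_j'=\hy_j\hy_k^{[b_{kj}]_+}(1+\hy_k)^{-b_{kj}}$ for $j\ne k$.
See \cite[Propositions~3.6 and~7.1]{GHKK} and \cite[Theorem~2.9]{RS}.
\item
The upper cluster algebra $\U$ over $\QQ[y^{\pm1}]$ contains $\thet_\lambda$ for $\lambda\in\Theta$ \cite[Proposition~7.1]{GHKK}.
Because the coefficients are principal, $\U$ is a unique factorization domain \cite{CKQ}.
\end{enumerate}
The exchange relations show that a Laurent monomial in a cluster lies in $\U$ only if its exponents are nonnegative.
In particular, the units of $\U$ are the nonzero scalar multiples of the monomials $y^\beta$.

\section{Main results}\label{results}

\subsection{Theta functions for dense $\g$-vector fans}
Suppose a primitive vector $\nu\in P$ spans a ray of $\F$.
We call $\nu$ \newword{real} if it is the $\g$-vector of a cluster variable, in which case $\thet_{k\nu}=\thet_\nu^k$.
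Otherwise we call $\nu$ \newword{imaginary}.

\begin{theorem}\label{dense}
Suppose that the union of the $\g$-vector cones is dense in $V^*$.
\begin{enumerate}
\item\label{dense prod}
Every $\lambda\in P$ is in the relative interior of a cone of $\F$ spanned by part $\nu_1,\ldots,\nu_s$ of a basis of $P$.
The real $\nu_i$ belong to a common cluster.
If $\lambda=\sum k_i\nu_i$, then
\[\thet_\lambda=\thet_{k_1\nu_1}\cdots\thet_{k_s\nu_s}.\]
\item\label{dense cheb}
If $\nu$ is imaginary, then there is a vector $\delta_\nu\in Q^+$ with $B\delta_\nu=-2\nu$ such that, for $k>l\ge1$,
\[\thet_{l\nu}^2=\thet_{2l\nu}+2y^{l\delta_\nu},\qquad
\thet_{k\nu}\thet_{l\nu}=\thet_{(k+l)\nu}+y^{l\delta_\nu}\thet_{(k-l)\nu}.\]
\item\label{dense star}
The union of the cones of $\F$ containing an imaginary $\nu$ is a convex polyhedral cone spanning $\delta_\nu^\perp$.
Its theta functions span a $\QQ[y]$-algebra.
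\item\label{dense lim}
Let $\chi_1,\chi_2,\ldots$ be generic points of the $\g$-vector fan converging to an imaginary $\nu$.
Let $z_j$ be the Laurent monomial with $\g$-vector $\nu$ in the cluster whose cone contains $\chi_j$.
Then $\thet_\nu=\lim_j(z_j+y^{\delta_\nu}z_j^{-1})$ in $x^\nu\QQ[[\hy]]$.
\end{enumerate}
\end{theorem}

Thus the fan determines each $\delta_\nu$, and all theta functions are expressed through cluster variables.
Density is invariant under mutation.
It is known in affine type \cite{Yacyclic}, for the extended affine types $E$ \cite{PY}, and for the surfaces and orbifolds named below \cite{Ysurface,Yorbifold}.

\begin{corollary}\label{cases}
The conclusions of Theorem~\ref{dense} hold for every exchange matrix of affine type or of type $E_6^{(1,1)}$, $E_7^{(1,1)}$, or $E_8^{(1,1)}$.
They also hold for every connected marked surface or weighted orbifold, other than a closed one with exactly one puncture.
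\end{corollary}

In acyclic affine type, in the notation of \cite{RS}, the only imaginary vector is $\nu=\nu_c(\delta)$.
The cones containing it fill the imaginary wall in $\delta^\perp$, and $B\delta=-2\nu$, so $\delta_\nu=\delta$.
Assertions~\ref{dense prod} and~\ref{dense cheb} then become \cite[Theorems~3.3--3.5]{RS}, and Assertion~\ref{dense star} gives \cite[Theorem~4.1]{RS}.

\subsection{Theta functions in a null cone}
Let $C\subseteq V^*$ be a rational polyhedral cone with linear span $L$.
We call $C$ a \newword{null cone} if $C\cap P\subseteq\Theta$ and, for all $\lambda,\mu\in C\cap P$, the product $\thet_\lambda\thet_\mu$ is a linear combination of elements $y^\beta\thet_\kappa$ with $\kappa\in C$ and $\beta\in L^\perp$.
For $\lambda\in C\cap P$, let $\bthet_\lambda$ be the sum of the terms of $\thet_\lambda$ whose weights are in $L^\perp$.
For a facet $E$ of $C$, let $\ell_E$ be the linear form on $L$ that vanishes on $E$, is nonnegative on $C$, and maps $L\cap P$ onto $\Z$.

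\begin{theorem}\label{orbit}
Let $B$ be any exchange matrix and let $C$ be a null cone.
There is a set of facets of $C$, called \newword{mirrors}, and for each mirror $E$ a vector $\delta_E\in Q^+\cap L^\perp$ with $B\delta_E\in L$ and $\ell_E(B\delta_E)=-2$, such that the following hold.
\begin{enumerate}
\item\label{orbit W}
The maps $s_E\colon x^\lambda y^\beta\mapsto x^\lambda y^\beta\,\hy^{\ell_E(\lambda)\delta_E}$, on monomials with $\lambda\in L\cap P$, generate a finite group $W$.
Through exponents, $W$ acts faithfully on $L$ as a crystallographic reflection group whose simple reflections are the $s_E$.
\item\label{orbit sum}
For $\lambda\in C\cap P$, the polynomial $\bthet_\lambda$ is the sum of the distinct monomials in the orbit $Wx^\lambda$.
\item\label{orbit hom}
The map $\thet_\lambda\mapsto\bthet_\lambda$ extends to an injective homomorphism of $\QQ[y]$-algebras on the span of $\{\thet_\lambda:\lambda\in C\cap P\}$.
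For $\kappa,\lambda,\mu\in C\cap P$, the coefficient of $y^\beta\thet_\kappa$ in $\thet_\lambda\thet_\mu$ is the coefficient of $x^\kappa y^\beta$ in $\bthet_\lambda\bthet_\mu$.
\end{enumerate}
\end{theorem}

\subsection{Compatibility}
For $\lambda\in P$ and $v\in V^*$, set
\[h(\lambda,v)=\sup\{\br{v,\beta}:\beta\in\supp\thet_\lambda\}\ge0.\]
If $\Theta=P$, then $h$ extends to a continuous function on $V^*\times V^*$ that is sublinear in each variable (Lemma~\ref{recip}).
We then put $\cd uv=h(u,v)+h(v,u)$.
On lattice points this is the $F$-invariant of \cite{Cao}.
We call $u$ and $v$ \newword{compatible} if $\cd uv=0$.
For a vector or set of vectors $X$, let $X^\circ\subseteq V^*$ be the set of vectors compatible with all of $X$.

\begin{theorem}\label{compat}
Suppose $\Theta=P$.
\begin{enumerate}
\item\label{compat alg}
Let $X\subseteq V^*$ and $\lambda,\mu\in X^\circ\cap P$.
Then $\thet_\lambda\thet_\mu$ is a finite linear combination of elements $y^\beta\thet_\kappa$ with $\kappa\in X^\circ$ and $\beta\in X^\perp$.
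\item\label{compat null}
A finite set $X\subset P$ lies in a null cone if and only if $X\subseteq X^\circ$.
In that case $X^{\circ\circ}$ is a null cone containing $X$.
\item\label{compat rank}
If $C$ is a null cone and $p\in\relint C$, then $C^\circ$ coincides near $p$ with $\bigcap_E\delta_E^\perp$, the intersection being over the mirrors of $C$.
\end{enumerate}
\end{theorem}

\subsection{The Weyl groups that occur}
Matrices of the following form arise from $Q$-systems and Toda chains; see \cite{Kedem,Williams}.

\begin{theorem}\label{all W}
Let $A=[a_{ij}]$ be an indecomposable $r\times r$ Cartan matrix of finite type and let $B=\left[\begin{smallmatrix}0&A\\-A&0\end{smallmatrix}\right]$.
Then $\Theta=P$, and the vectors $\omega_i=\rho_{r+i}-\rho_i$ span a null cone $C$.
The facet opposite $\omega_i$ is a mirror, with vector $\delta_i=\alpha_i+\alpha_{r+i}$.
The group $W$ is the Weyl group of $A$, with the $\omega_i$ as fundamental weights.
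\end{theorem}

For example, when $A$ has type $A_2$ we obtain
\[\thet_{\omega_1}^2=\thet_{2\omega_1}+2y^{\delta_1}\thet_{\omega_2},\qquad
\thet_{\omega_1}\thet_{\omega_2}=\thet_{\omega_1+\omega_2}+3y^{\delta_1+\delta_2}.\]

\section{Tools}\label{tools}
Sections~\ref{sections}--\ref{local} apply to any positive scattering diagram $\D$.

\subsection{Expanding sections}\label{sections}
A \newword{$K$-region} is a component of the complement of the hyperplanes $\phi^\perp$ with $\phi\in Q^+$ of height at most $K$.
Modulo order $K$, a section is constant on each $K$-region, and one passes from $g_\chi$ to $g_{\chi'}$ by crossing finitely many walls whose hyperplanes separate $\chi$ from $\chi'$.
The first lemma is the argument of \cite[Proposition~6.4]{GHKK}.

\begin{lemma}\label{expand}
A section $g$ of degree $\lambda$ has a unique expansion $g=\sum_\beta c_\beta y^\beta\thet_{\lambda+B\beta}$, summed over $\beta\in Q^+\cup\{0\}$.
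Suppose $\beta$ has height at most $K$, and $\chi$ is in a $K$-region whose closure contains $\lambda+B\beta$.
Then $c_\beta$ is the coefficient of $x^\lambda\hy^\beta$ in $g_\chi$.
\end{lemma}
\begin{proof}
The expansion exists and is unique because $y^\beta\thet_{\chi,\lambda+B\beta}$ is $x^\lambda\hy^\beta$ plus terms of higher weight.
Another summand could contribute to $x^\lambda\hy^\beta$ only through a broken line with last exponent $\kappa=\lambda+B\beta$ whose last bend has a normal of height at most $K$.
But the ray $\chi+\R_{\ge0}\kappa$ stays inside the $K$-region.
\end{proof}

Thus, if every $g_\chi$ is nonnegative, so is every $c_\beta$.
In particular, a product of polynomial theta functions has a finite expansion, and
\begin{equation}\label{sub}
\thet_{\chi,\lambda+\mu}\le\thet_{\chi,\lambda}\thet_{\chi,\mu}.
\end{equation}
A broken line for $\lambda$, traversed $N$ times as fast, is a broken line for $N\lambda$ with $N$ times the weight.
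Hence $h$ is subadditive and homogeneous in $\lambda$.
For the same reasons, $\Theta=P$ whenever $\Theta$ spans $V^*$ as a convex cone.

\begin{lemma}\label{top}
Crossing walls whose normals all satisfy $\br{v,\phi}<0$ changes neither the supremum of $\br{v,\cdot\,}$ on the support of a series nor the terms that attain it.
In particular, for a section $g$ and a generic $\chi$, the supremum of $\br{\chi,\cdot\,}$ and the terms attaining it are the same for $g_\chi$ and $g_+$.
The symmetric statements hold for $\br{v,\phi}>0$, infima, and $g_-$.
\end{lemma}
\begin{proof}
Work modulo an arbitrary order.
Such a crossing, and its inverse, adds to each monomial only terms on which $\br{v,\cdot\,}$ is strictly smaller.
A hyperplane $\phi^\perp$ separating $\chi$ from the interior of $D$ has $\br{\chi,\phi}<0$.
\end{proof}

\subsection{Deforming broken lines}\label{deform}
Identify $x^\lambda y^\gamma$ with $(\lambda,\gamma)\in V^*\oplus V$, and identify $V^*$ with $V^*\oplus0$.
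Put $\hat\beta=(B\beta,\beta)$ and $\br{(\lambda,\gamma),\beta}=\br{\lambda,\beta}$.
The skew-symmetric form
\[\Lambda\bigl((\lambda,\gamma),(\lambda',\gamma')\bigr)=\br{\lambda,\gamma'}-\br{\lambda',\gamma}+\br{B\gamma',\gamma}\]
satisfies $\Lambda(z,\hat\beta)=\br{z,\beta}$.
It is therefore preserved by the \newword{shears}
\[S_{\phi,a}(z)=z+a\br{z,\phi^\vee}\hat\phi\qquad(a\in\QQ).\]
A shear fixes $0\oplus V$, has inverse $S_{\phi,-a}$, and induces a map of determinant $1$ on $V^*$.

Given $\lambda,\chi\in V^*$ and shears $S_i=S_{\phi_i,a_i}$ for $i=1,\ldots,r$, put
\[m_i=S_i\cdots S_1\lambda,\qquad v_i=S_{i+1}^{-1}\cdots S_r^{-1}\chi\qquad(0\le i\le r).\]
We call these data a \newword{real broken line} from $\lambda$ to $\chi$ if
\begin{enumerate}[label=(\roman*)]
\item $\br{m_i,\phi_i}\neq0$ and $a_i\br{m_i,\phi_i}\ge0$;
\item the numbers $t_i=\br{v_i,\phi_i}/\br{m_i,\phi_i}$ satisfy $t_1<\cdots<t_r<0$; and
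\item there is a finite set of walls with normal $\phi_i$, each containing the $V^*$-component of $v_i-t_im_i$ in its relative interior, whose series have degrees in $\hy^{\phi_i}$ adding up to at least $|a_i|$.
\end{enumerate}
The associated path is the $V^*$-component of $v_i-tm_i$ on the $i$th piece.
The weight $\beta$ is defined by $m_r=\lambda+\hat\beta$.
The \newword{value} is
\begin{equation}\label{value}
\br{\chi,\beta}=\Lambda(\chi,m_r)=\Lambda(v_i,m_i)\quad\text{for every }i.
\end{equation}
For fixed shears, (i)--(iii) are open conditions on $(\lambda,\chi)$.

Every broken line is a real broken line: a bend that picks up $\hy^{j\phi_i}$ has $a_i=j/\br{m_i,\phi_i^\vee}$.
Conversely, suppose $\lambda$ is rational and $\chi$ is generic.
Then each piece of a real broken line lies on a line of rational direction through a generic point, so it misses all rational subspaces of codimension $2$.
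If $f$ is a nonnegative polynomial with constant term $1$ and degree at least $|a|$, then $f^M$ has a term of degree $|a|M$ for all sufficiently divisible $M$.
So, for sufficiently divisible $N$, we get a broken line for $N\lambda$ of weight $N\beta$.
By Lemma~\ref{top} and homogeneity,
\begin{equation}\label{bound}
\text{the value is at most }h(\lambda,\chi)\quad\text{if $\lambda$ is rational and $\chi$ is generic.}
\end{equation}

The next two lemmas are forms of the tautness and reciprocity theorems of \cite{CMMM}.

\begin{lemma}\label{taut}
Let $\bl$ be a broken line for $\lambda$ ending at $\chi$ whose value is $h(\lambda,\chi)$.
Suppose $\bl$ arrives with exponent $\kappa$ at a wall with normal $\phi$, and let $f$ be the product of the series of the walls through that point.
If $\br{\kappa,\phi}>0$, then $\bl$ does not bend there.
If $\br{\kappa,\phi}<0$, then $f$ is a monic polynomial in $\hy^\phi$ and $\bl$ bends by the shear $S_{\phi,-\deg f}$.
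\end{lemma}
\begin{proof}
Include the point in the list of bends, with index $i$, taking $a_i=0$ if $\bl$ does not bend there.
Neither $v_i$ nor $m_{i-1}$ depends on $a_i$.
By \eqref{value}, the derivative of the value with respect to $a_i$ is
\[\br{m_{i-1},\phi^\vee}\br{v_i,\phi}=t_i\br{\kappa,\phi^\vee}\br{\kappa,\phi}<0.\]
By \eqref{bound}, no small decrease of $a_i$ can preserve (i)--(iii).
Thus $a_i=0$ if $\br{\kappa,\phi}>0$, and $-a_i=\deg f<\infty$ if $\br{\kappa,\phi}<0$.
In the second case $f$ is a finite product of binomials $1+\hy^{j\phi}$, so it is monic.
\end{proof}

Put $h^-(\lambda,v)=\sup\{-\br{v,\beta}:\beta\in\supp\thet_{-,\lambda}\}$.

\begin{lemma}\label{recip}
Suppose $\Theta=P$.
Then every $\thet_{-,\lambda}$ is a Laurent polynomial.
The functions $h$ and $h^-$ extend continuously to $V^*\times V^*$, are sublinear in each variable, and satisfy $h^-(u,v)=h(v,u)$.
\end{lemma}
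\begin{proof}
Writing $\lambda$ in terms of the $\pm\rho_i$, subadditivity gives $h(\lambda,v)\le c|\lambda||v|$ for a constant $c$.
So $h$ is locally Lipschitz for rational $\lambda$, and it extends as claimed.

Given a real broken line from $\lambda$ to $\chi$, the shears $S_r^{-1},\ldots,S_1^{-1}$ form a real broken line from $\chi$ to $\lambda$.
Indeed, the $m_i$ and $v_i$ trade places, the times become $1/t_i$, and the bending points are scaled by $1/|t_i|$.
By \eqref{value}, the value changes sign.

Reverse in this way a broken line for $\lambda\in P$ ending at $\chi$, of weight $\beta$.
Then move $\chi$ to a nearby rational point and $\lambda$ to a nearby generic point.
By \eqref{bound} and continuity, $-\br{\chi,\beta}\le h(\chi,\lambda)$.
Lemma~\ref{top} now gives $h^-(\lambda,\chi)\le h(\chi,\lambda)$.
Taking $\chi\in-D$ shows that $\supp\thet_{-,\lambda}$ is finite.
Hence $h^-$ also extends continuously, and the symmetric argument gives $h(\lambda,\chi)\le h^-(\chi,\lambda)$.
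Both inequalities extend to all pairs by homogeneity and continuity.
\end{proof}

Consequently, when $\Theta=P$ and $\lambda\in P$,
\begin{equation}\label{width}
\cd\lambda v=\max_{\beta\in\supp\thet_{+,\lambda}}\br{v,\beta}-\min_{\beta\in\supp\thet_{-,\lambda}}\br{v,\beta}.
\end{equation}
This is piecewise linear in $v$.
Both supports contain $0$, so $\lambda^\circ$ is the rational polyhedral cone defined by $\pm\br{v,\beta}\le0$ for $\beta\in\supp\thet_{\pm,\lambda}$.
For generic $\chi$, Lemma~\ref{top} shows that $\cd\lambda\chi$ is the diameter of the set $\br{\chi,\supp\thet_{\chi,\lambda}}\subset\R$.

\subsection{Localization}\label{local}
For $b\in V^*$, let $\D_b$ consist of the walls $(\wall+\R b,f)$, where $(\wall,f)$ is a wall of $\D$ containing $b$.
Modulo any order, $\D_b$ agrees with $\D$ near $b$, and it is preserved by the maps $v\mapsto b+\ep v$ for $\ep>0$.
Thus $\D_b$ is a positive diagram.
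We write $\thet^b_\lambda$ for its theta functions.
A section $g$ of $\D$ gives a section $g|_b$ of $\D_b$ by
\[(g|_b)_\chi=\lim_{\ep\to0^+}g_{b+\ep\chi}.\]
Here and below, limits are coefficientwise and omit the countably many parameters at which the point is not generic.
They exist because the $K$-region of the point is eventually constant.

If $b$ is generic in a rational subspace $L_0$, then the walls of $\D_b$ are invariant under translation by $L_0$, and their normals are in $L_0^\perp$.
In that case sections of $\D_b$ are unchanged when $\chi$ is translated by $L_0$, and
\begin{equation}\label{shift}
\thet^b_{\lambda+\mu}=x^\mu\thet^b_\lambda\qquad\text{for }\mu\in L_0\cap P,
\end{equation}
as one sees by replacing a broken line $\bl(t)$ with $\bl(t)-t\mu$.

\subsection{Mutation and compatibility}
We return to the cluster scattering diagram and assume $\Theta=P$.
The map sending a polynomial in $\hy$ to the maximum of $\br{v,\cdot\,}$ on its support extends to subtraction-free rational functions, turning products into sums and sums into maxima.
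It sends $\hy_j'$ to $\br{\eta_kv,\alpha_j}$.
So (F3) and continuity give
\begin{equation}\label{mut h}
h(u,v)=h'(\eta_ku,\eta_kv)+[\br{u,\alpha_k^\vee}]_+\br{v,\alpha_k}-\br{u,\alpha_k^\vee}[\br{v,\alpha_k}]_+.
\end{equation}
For lattice points, the following consequences are in \cite{Cao}.

\begin{lemma}\label{coherent}
Mutation maps preserve $\cd uv$.
Any two vectors in a $\g$-vector cone are compatible.
Any two compatible vectors lie in a common cone of $\F$.
\end{lemma}
\begin{proof}
The correction term in \eqref{mut h} is antisymmetric, which gives the first claim.
The second follows because $h(u,\cdot\,)=0$ for $u\in D$.
If $\br{u,\alpha_k}<0<\br{v,\alpha_k}$, then \eqref{mut h} gives $h(u,v)>0$.
So compatible vectors lie in a common orthant after every sequence of mutations, and (F1) applies.
\end{proof}

\section{Proofs}\label{proofs}
We begin with Theorem~\ref{orbit}, on which the other proofs depend.

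\subsection{Proof of Theorem~\ref{orbit}}
Fix a null cone $C$ with span $L$.
We localize first inside $C$ and then on its facets.

\begin{lemma}\label{face}
Let $E$ be a face of $C$, let $b\in\relint E$ be generic in $\Span E$, and let $\lambda\in C\cap P$.
Then
\begin{equation}\label{loc exp}
\thet_\lambda|_b=\sum_\beta c_\beta y^\beta\thet^b_{\lambda+B\beta}
\end{equation}
with $c_0=1$ and $c_\beta\ge0$, where $c_\beta\ne0$ only if $\beta\in L^\perp$ and $\lambda+B\beta\in C+\Span E$.
Moreover, $\pm\br{b,\beta}\le0$ on $\supp\thet_{\pm,\lambda}$, and the terms with equality add up to $(\thet_\lambda|_b)_\pm$.
\end{lemma}
\begin{proof}
Lemma~\ref{expand} for $\D_b$ gives \eqref{loc exp} with $c_0=1$ and $c_\beta\ge0$.
Suppose $c_\beta>0$, let $K$ be the height of $\beta$, and put $\kappa=\lambda+B\beta$.
Take a generic $\chi$ in a $K$-region whose closure contains $\kappa$.
Then $c_\beta$ is the coefficient of $x^\lambda\hy^\beta$ in $\thet_{\chi',\lambda}$, where $\chi'=b+\ep\chi$ and $\ep$ is small.

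Choose $\mu\in E\cap P$ that pairs with the same sign as $b$ does ($+$, $-$, or $0$) with every $\phi\in Q^+$ of height at most $K$.
Comparing signs, we see that for large $N$ the vector $N\mu+\kappa$ is in the closure of the $K$-region of $\chi'$.
By Lemma~\ref{expand}, the coefficient of $y^\beta\thet_{N\mu+\kappa}$ in $\thet_{N\mu}\thet_\lambda$ is at least $c_\beta$.
Since $C$ is null, $\beta\in L^\perp$ and $N\mu+\kappa\in C$.

The normals of $\D_b$ are orthogonal to $b$, so \eqref{loc exp} now shows that all weights of $\thet_\lambda|_b$ are orthogonal to $b$.
For generic $\chi\in\pm D$, a hyperplane $\phi^\perp$ separating $b+\ep\chi$ from $\chi$ has $\pm\br{b,\phi}<0$.
Lemma~\ref{top}, applied modulo each order, gives the last statement.
\end{proof}

Say that a $K$-region \newword{borders} $C$ if its closure contains a nonempty relatively open subset of $C$.
There are finitely many $K$-regions, so the closures of those bordering $C$ cover $C$.

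\begin{lemma}\label{bar}
Let $\lambda\in C\cap P$.
\begin{enumerate}
\item\label{bar lim} If $\chi$ is in a $K$-region bordering $C$, then $\thet_{\chi,\lambda}=\bthet_\lambda$ modulo order $K$.
\item\label{bar one} All exponents of $\bthet_\lambda$ are in $L$, and $x^\lambda$ is the only term with exponent in $C$.
\item\label{bar rest} Every weight $\beta$ of $\thet_{\pm,\lambda}-\bthet_\lambda$ has $\pm\br{p,\beta}<0$ for all $p\in\relint C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{face} with $E=C$.
By \eqref{shift}, the theta functions on the right side of \eqref{loc exp} are monomials with exponents in $L$.
Thus $\thet_\lambda|_b$ is a constant section.
Since $b$ is generic in $L$, a weight is orthogonal to $b$ only if it is in $L^\perp$.
So the constant value is $(\thet_\lambda|_b)_+=\bthet_\lambda$.
The point $b$ can be chosen in any relatively open subset of $C$, and Assertion~\ref{bar lim} follows.
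The other weights of $\thet_{\pm,\lambda}$ have $\pm\br{b,\beta}<0$ for a dense set of $b\in C$, which gives Assertion~\ref{bar rest}.
To finish Assertion~\ref{bar one}, suppose $\lambda+B\beta\in C$, and apply Lemma~\ref{expand} to the section $\thet_\lambda$, using a region that borders $C$.
\end{proof}

A relation among theta functions holds at every $\chi$.
By Lemma~\ref{bar}.\ref{bar lim}, the expansion of $\thet_\lambda\thet_\mu$ therefore remains valid with bars.
Together with Lemma~\ref{bar}.\ref{bar one}, this proves Theorem~\ref{orbit}.\ref{orbit hom}.
The next proposition is the main step.

\begin{proposition}\label{facet}
For each facet $E$ of $C$, one of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item For all $\lambda\in C\cap P$, the form $\ell_E$ is nonnegative on the exponents of $\bthet_\lambda$.
\item There is a vector $\delta_E\in Q^+\cap L^\perp$, with $B\delta_E\in L$ and $\ell_E(B\delta_E)=-2$, such that $s_E\bthet_\lambda=\bthet_\lambda$ for all $\lambda\in C\cap P$.
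\end{enumerate}
\end{proposition}
\begin{proof}
Write $\ell=\ell_E$ and $L_0=\Span E$, and fix $b\in\relint E$ generic in $L_0$.
Then $H=C+L_0$ is the half-space $\ell\ge0$ of $L$.
Choose $e\in L\cap P$ with $\ell(e)=1$.
Adding a large lattice point of $\relint E$, we may assume $e\in C$.
Given a generic $\chi$, for large $t$ and then small $\ep$, the closure of the $K$-region of $b+\ep(\chi+te)$ contains all points of $C$ near $b$.
So Lemma~\ref{bar}.\ref{bar lim} gives
\begin{equation}\label{ends}
\lim_{t\to\infty}(\thet_\lambda|_b)_{\chi+te}=\bthet_\lambda\qquad\text{for }\lambda\in C\cap P.
\end{equation}
Fix a generic $\chi_0\in D$, and for $\kappa\in H\cap P$ put $\psi_\kappa=\lim_{t\to\infty}\thet^b_{\chi_0+te,\kappa}$.
By \eqref{loc exp} and \eqref{ends},
\begin{equation}\label{psi}
\bthet_\lambda=\sum_{\beta\,:\,\lambda+B\beta\in H}c_\beta y^\beta\psi_{\lambda+B\beta}\ \ge\ \psi_\lambda.
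\end{equation}
If $\psi_e=x^e$, then \eqref{sub} and \eqref{shift} give $\psi_\kappa=x^\kappa$ for all $\kappa\in H\cap P$, and (a) follows from \eqref{psi}.
We assume $\psi_e\ne x^e$ and prove (b) in three steps.

\smallskip\noindent\textbf{Step 1.} \textit{An extremal broken line.}
By \eqref{psi}, $\psi_e$ is a Laurent polynomial with weights in $L^\perp$ and exponents in $L$.
Let $\delta$ be the weight of $\psi_e$ that maximizes $\br{\chi_0,\cdot\,}$.
Then $\delta\in Q^+\cap L^\perp$ and $B\delta\in L$.
By Lemma~\ref{face}, $\thet^b_{+,e}\le\thet_{+,e}$, so $\thet^b_{+,e}$ has finite support.
A hyperplane separating $\chi_0+te$ from $\chi_0$ has $\br{e,\phi}<0$.
Thus Lemma~\ref{top} shows that $\br{e,\cdot\,}\le0$ on $\supp\thet^b_{+,e}$, with equality exactly on $\supp\psi_e$.
Hence there is a generic point $\chi=\chi_0+t_0e$ such that
\begin{equation}\label{stay}
\delta\text{ maximizes }\br{\chi+te,\cdot\,}\text{ on }\supp\thet^b_{+,e}\text{ for all }t\ge0.
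\end{equation}
By Lemma~\ref{top}, $\D_b$ has a broken line $\bl$ for $e$, ending at $\chi$, of weight $\delta$.
Lemma~\ref{taut} applies to it.
Let $S_1,\ldots,S_r$ be the shears at its bends, let $m_i$ be as in Section~\ref{deform}, and put $S=S_r\cdots S_1$.

\smallskip\noindent\textbf{Step 2.} \textit{The map $S$ is a reflection on $L$.}
The shears fix $L_0\oplus V$ pointwise, and $Se=e+\hat\delta$.
So $Sz=z+\ell(z)\hat\delta$ on $L\oplus V$, where $\ell$ ignores the second summand.
By Lemma~\ref{taut} the shears have integer parameters, so $S$ induces an automorphism of $P$.
This automorphism preserves $L$, so its determinant $1+\ell(B\delta)$ on $L$ is $\pm1$.

Suppose $\ell(B\delta)=0$.
For a large lattice point $\mu\in\relint E$, both $e+\mu$ and $e+\mu+B\delta$ are in $C$.
Since $x^\mu\psi_e=\psi_{e+\mu}\le\bthet_{e+\mu}$, this contradicts Lemma~\ref{bar}.\ref{bar one}.
Therefore $\ell(B\delta)=-2$.
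We set $\delta_E=\delta$, so that $S$ restricts to $s_E$.

The last exponent of $\bl$ is congruent to $-e$ modulo $L_0$.
Prolong the last piece to all $t>0$, so that $\bl(t)\equiv\chi+te$ modulo $L_0$.
All weights of $\thet^b_e$ are in $L_0^\perp$, so \eqref{stay} lets us apply Lemma~\ref{taut} with any generic $\bl(t)$, $t>0$, as the endpoint.
The conclusion of that lemma therefore holds along the whole path $\bl\colon\R\to V^*$.

\smallskip\noindent\textbf{Step 3.} \textit{Transport along $\bl$.}
Let $\lambda\in C\cap P$ and $g=\thet_\lambda|_b$.
Modulo $L_0$, both ends of $\bl$ go to infinity in the direction $e$.
By \eqref{ends}, $g_{\bl(t)}\to\bthet_\lambda$ as $t\to\pm\infty$.
Grade monomials by $\deg_i z=\Lambda(z,m_i)$.
Then $\deg_i\hy^\phi=-\br{m_i,\phi}$ and $\deg_i\circ S_i=\deg_{i-1}$.
We claim that on the $i$th piece of $\bl$, and in the limits at its two ends,
\begin{equation}\label{claim}
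\begin{gathered}
g_{\bl(t)}\text{ has no terms with }\deg_i>0,\\
\text{and its terms with $\deg_i=0$ add up to }S_i\cdots S_1\bthet_\lambda.
\end{gathered}
\end{equation}
For $i=0$ this holds in the limit $t\to-\infty$, since $\deg_0(x^\lambda\hy^\beta)=-\br{e,\beta}=0$ for $\beta\in L^\perp$.
By Lemma~\ref{taut}, each wall crossed in the interior of the $i$th piece has $\br{m_i,\phi}>0$.
So Lemma~\ref{top}, with $\br{v,\cdot\,}=-\br{m_i,\cdot\,}$, propagates \eqref{claim} along that piece.

Now consider the $i$th bend, with normal $\phi$ and monic polynomial $f$.
Here $\hy^\phi$ has positive degree in both $\deg_{i-1}$ and $\deg_i$.
Group the monomials into cosets of $\Z\hat\phi$.
Just before the bend, the terms in one coset add up to $x^\kappa y^\gamma G(\hy^\phi)$ for a power series $G$, and $G$ is a polynomial because $\deg_{i-1}$ is bounded above.
Just after the bend, they add up to $x^\kappa y^\gamma G'(\hy^\phi)$ with $G'=Gf^{-\br{\kappa,\phi^\vee}}$.
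The series $G'$ is also a polynomial.
This is clear if $\br{\kappa,\phi^\vee}\le0$, and otherwise $0\le G'\le G'f^{\br{\kappa,\phi^\vee}}=G$.
Since $f$ is monic and $S_i=S_{\phi,-\deg f}$, the top term of the coset after the bend is $S_i$ applied to the top term before the bend.
Terms of degree $0$ are top terms of their cosets, so \eqref{claim} passes from $i-1$ to $i$.

Letting $t\to\infty$, we find that the part of $\bthet_\lambda$ with $\deg_r=0$ is $S\bthet_\lambda$, which is nonzero.
But $\bthet_\lambda$ is homogeneous for $\deg_r$, because its weights are in $L^\perp$ and $m_r\in L\oplus V$.
Hence $\bthet_\lambda=S\bthet_\lambda=s_E\bthet_\lambda$.
\end{proof}

We now finish the proof of the theorem.
Declare the facets satisfying (b) to be the mirrors.
Each $s_E$ is an involution.
For $\lambda\in C\cap P$, the orbit $Wx^\lambda$ consists of terms of $\bthet_\lambda$, so it is finite.
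Since $W$ fixes the $y^\beta$ and $C$ spans $L$, the group $W$ is finite.
An element acting trivially on $L$ is unipotent on $L\oplus V$, and is therefore trivial.

Take any monomial occurring in $\bthet_\lambda$, and choose in its orbit a monomial $x^\lambda\hy^\beta$ with $\beta$ of least height.
Put $\kappa=\lambda+B\beta\in L$.
For a mirror $E$ we have $\ell_E(\kappa)\ge0$, since otherwise $s_E$ would lower the height.
For any other facet, $\ell_E(\kappa)\ge0$ by (a).
So $\kappa\in C$, and $\beta=0$ by Lemma~\ref{bar}.\ref{bar one}.
Since $x^\lambda$ has coefficient $1$, this proves Assertion~\ref{orbit sum}.

The $s_E$ act on $L$ as reflections preserving $L\cap P$.
If a reflecting hyperplane of $W$ met $\relint C$, then two distinct points of $C\cap P$ would be in one orbit, contrary to Lemma~\ref{bar}.\ref{bar one}.
So $C$ lies in one chamber, and the mirrors span walls of that chamber.
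The $s_E$ generate $W$, so they are all of the simple reflections.
This proves Assertion~\ref{orbit W}.\qed

\subsection{Proof of Theorem~\ref{compat}}
Suppose $y^\beta\thet_\kappa$ occurs in $\thet_\lambda\thet_\mu$.
By positivity, for every generic $\chi$,
\[\beta+\supp\thet_{\chi,\kappa}\subseteq\supp\thet_{\chi,\lambda}+\supp\thet_{\chi,\mu}.\]
The right side contains $0$ and $\beta$.
Pairing with $\chi$ and taking diameters, we see that $\cd\kappa\chi$ and $|\br{\chi,\beta}|$ are both at most $\cd\lambda\chi+\cd\mu\chi$.
By continuity this holds for all $\chi\in V^*$.
Taking $\chi\in X$ proves Assertion~\ref{compat alg}.

Suppose $X\subset P$ is finite and $X\subseteq X^\circ$.
By \eqref{width}, the cone $X^\circ$ is spanned by a finite set $Y\subset P$.
By sublinearity $X^{\circ\circ}=Y^\circ$, so $X^{\circ\circ}$ is rational polyhedral.
Also $X\subseteq X^{\circ\circ}\subseteq X^\circ$.
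Assertion~\ref{compat alg}, applied to the set $X^\circ$, shows that $X^{\circ\circ}$ is null.
Conversely, if $C$ is null, then $h$ vanishes on $(C\cap P)\times C$ by Lemma~\ref{bar}.\ref{bar rest}.
This proves Assertion~\ref{compat null}.

Finally, let $\lambda_1,\ldots,\lambda_s\in P$ span a null cone $C$.
Then $C^\circ$ is defined by the finitely many inequalities $\pm\br{v,\beta}\le0$ for $\beta\in\supp\thet_{\pm,\lambda_j}$.
By Lemma~\ref{bar}.\ref{bar rest}, near $p\in\relint C$ these reduce to the equations $\br{v,\beta}=0$ for $\beta\in\supp\bthet_{\lambda_j}$.
By Theorem~\ref{orbit}.\ref{orbit sum}, these weights have the same span as the $\delta_E$.\qed

\subsection{Proof of Theorem~\ref{dense}}
Assume that the $\g$-vector fan is dense.
The $\g$-vectors then span $V^*$ as a convex cone, so $\Theta=P$.
By Lemma~\ref{coherent} and continuity, $\cd vv=0$ for all $v\in V^*$.
Write $\sigma(\lambda)$ for the cone of $\F$ with $\lambda$ in its relative interior.

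\begin{lemma}\label{fan}
Let $\lambda\in P$.
Then $\lambda^\circ$ is the union of the cones of $\F$ containing $\lambda$, and $\lambda^{\circ\circ}=\sigma(\lambda)$.
In particular $\sigma(\lambda)$ is a null cone.
If it has no mirrors, then it is a $\g$-vector cone.
\end{lemma}
\begin{proof}
The cones $\eta_{\mathbf k}^{-1}(-D)$ are the negatives of the maximal $\g$-vector cones of $-B$, so they belong to $\F$.
In each of the two families $\{\eta_{\mathbf k}^{-1}(D)\}$ and $\{\eta_{\mathbf k}^{-1}(-D)\}$, extending $\mathbf k$ by one index gives the neighboring cone across the corresponding facet.
So each family is a connected component of the adjacency graph of full-dimensional cones of $\F$.
By density, $-D$ belongs to the first family.
Hence the families coincide.

We claim that $\cd\cdot v$ is linear on each cone of $\F$.
By continuity we may assume that $v$ is in a $\g$-vector cone.
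One sequence of mutations takes $v$ to a point $v'\in D$, where $h'(v',\cdot\,)=0$.
Another takes it to a point $v''\in-D$, where $h''(\,\cdot\,,v'')=0$.
When one argument is fixed, the correction terms in \eqref{mut h} are linear on each cone of $\F$ by (F1).
The claim follows.

Thus $\cd\cdot\cdot$ is bilinear and symmetric on each cone of $\F$, and it vanishes on the diagonal.
So it vanishes on each cone.
With Lemma~\ref{coherent}, this describes $\lambda^\circ$.
For $v\in\lambda^\circ$, the function $\cd\cdot v$ is linear and nonnegative on $\sigma(\lambda)$, and it vanishes at a relative interior point.
Hence $\sigma(\lambda)\subseteq\lambda^{\circ\circ}$.

Conversely, let $\kappa\in\lambda^{\circ\circ}\subseteq\lambda^\circ$ and put $u=\lambda-\ep\kappa$.
By sublinearity,
\[\cd\lambda u\le\cd uu+\ep\cd\kappa u\le\ep\cd\kappa\lambda+\ep^2\cd\kappa{-\kappa}=\ep^2\cd\kappa{-\kappa}.\]
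The left side is piecewise linear in $\ep$ by \eqref{width}, so it is zero for small $\ep>0$.
Then $u\in\lambda^\circ$, so $u$ and $\kappa$ are compatible and lie in a common cone of $\F$.
The face $\sigma(\lambda)$ of that cone contains $u+\ep\kappa$, so it contains $\kappa$.
Thus $\sigma(\lambda)=\lambda^{\circ\circ}$, which is null by Theorem~\ref{compat}.\ref{compat null}.

If there are no mirrors, then $\lambda^\circ$ has interior points by Theorem~\ref{compat}.\ref{compat rank}.
By density, $\lambda$ shares a cone of $\F$ with an interior point of a maximal $\g$-vector cone.
So $\sigma(\lambda)$ is a face of that $\g$-vector cone.
\end{proof}

\noindent\textbf{Imaginary rays.}
Let $\nu$ be imaginary.
By Lemma~\ref{fan}, its ray is a null cone whose facet $\{0\}$ is a mirror.
The corresponding vector $\delta_\nu$ has $B\delta_\nu=-2\nu$, and $\bthet_{k\nu}=x^{k\nu}+y^{k\delta_\nu}x^{-k\nu}$ for $k\ge1$.
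So Assertion~\ref{dense cheb} follows from Theorem~\ref{orbit}.\ref{orbit hom}.
Assertion~\ref{dense star} follows from Lemma~\ref{fan}, \eqref{width}, and Theorem~\ref{compat}.
In Assertion~\ref{dense lim}, for fixed $K$ and large $j$ the $K$-region of $\chi_j$ borders the ray.
Thus $\thet_{\chi_j,\nu}=x^\nu+y^{\delta_\nu}x^{-\nu}$ modulo order $K$.
By (F2), wall-crossing from $\chi_j$ to $D$ sends $x^\nu$ to $z_j$, and the assertion follows.

\smallskip\noindent\textbf{The product formula.}
Let $C=\sigma(\lambda)$.
This cone is rational polyhedral and lies in an orthant.
Let $\nu_1,\ldots,\nu_s$ be the primitive vectors on its extreme rays, which are rays of $\F$.
Write $\delta_i=\delta_{\nu_i}$ when $\nu_i$ is imaginary.
From now on, bars and $W$ refer to $C$.

By Theorem~\ref{orbit}.\ref{orbit sum}, $\frac12(\bthet_{\nu_i}^2-\bthet_{2\nu_i})$ is the sum of the products of unordered pairs of distinct elements of $Wx^{\nu_i}$.
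By Theorem~\ref{orbit}.\ref{orbit hom}, it is $0$ for real $\nu_i$ and $y^{\delta_i}$ for imaginary $\nu_i$.
So the orbit is $\{x^{\nu_i}\}$ or $\{x^{\nu_i},y^{\delta_i}x^{-\nu_i}\}$, respectively.
A reflection $s_E$ therefore negates each $\nu_i\notin E$, so exactly one $\nu_i$ is outside $E$, and it is imaginary.
Each imaginary $\nu_i$ is moved by some $s_E$.
Thus mirrors correspond bijectively to the imaginary $\nu_i$, and the reflection for $\nu_i$ fixes $x^{\nu_j}$ for $j\ne i$.
It follows that $\bthet_{\sum k_i\nu_i}=\prod\bthet_{k_i\nu_i}$, and hence
\[\thet_{\sum k_i\nu_i}=\prod\thet_{k_i\nu_i}\qquad\text{for all }k_i\in\Z_{\ge0}.\]

The real $\nu_i$ span the face of $C$ cut out by all the mirrors.
The preceding paragraph, applied to that face, shows that it has no mirrors.
By Lemma~\ref{fan} it is a $\g$-vector cone, so the real $\nu_i$ belong to a cluster and form part of a basis of $P$.
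Applying the forms $\ell_E$ to a linear relation, we see that $\nu_1,\ldots,\nu_s$ are linearly independent.
It remains to show that they generate the lattice $L\cap P$.

\smallskip\noindent\textbf{Integrality.}
Let $\mu=\sum k_i\nu_i\in P$.
Subtracting a reflection of $\mu$ from $\mu$ shows that $2k_i\in\Z$ for imaginary $\nu_i$.
Then $2k_i\in\Z$ for real $\nu_i$ as well, since these form part of a basis.
So if the $\nu_i$ do not generate $L\cap P$, there is a nonempty set $J$ with $\mu=\frac12\sum_{i\in J}\nu_i\in P$.
For imaginary $\nu_i$ with $i\in J$, the corresponding reflection multiplies $x^\mu$ by $\hy^{\delta_i/2}$, so $\delta_i/2\in Q$.
Thus $\bthet_\mu$ is $x^\mu$ times the product of the $1+\hy^{\delta_i/2}$ over these $i$.
Squaring and using Theorem~\ref{orbit}.\ref{orbit hom}, we obtain
\begin{equation}\label{square}
\thet_\mu^2=\prod_{i\in J}f_i,\qquad
f_i=\begin{cases}\thet_{\nu_i}&\text{if $\nu_i$ is real,}\\ \thet_{\nu_i}+2y^{\delta_i/2}&\text{if $\nu_i$ is imaginary.}\end{cases}
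\end{equation}

We show that the $f_i$ are pairwise coprime in $\U$.
Each $f_i$ is $x^{\nu_i}$ times a polynomial in $\hy$ with constant term $1$.
So a divisor $a$ of $f_i$ in $\U$, after multiplication by a unit, is $x^\kappa$ times such a polynomial, for some $\kappa\in P$.
It determines a section with $a_+=a$.
Since $a\in\U$ and $-D$ is a $\g$-vector cone, $a_-$ is a Laurent polynomial by (F2).
Define
\[w_a(v)=\max_{\beta\in\supp a_+}\br{v,\beta}-\min_{\beta\in\supp a_-}\br{v,\beta}.\]
This function is nonnegative and sublinear, and $w_{aa'}=w_a+w_{a'}$.
By \eqref{width} we have $w_{f_i}=\cd{\nu_i}\cdot$.
(In the imaginary case, the extra weight $\delta_i/2$ lies between the weights $0$ and $\delta_i$ of $\thet_{\pm,\nu_i}$.)
Hence $w_a$ vanishes on $\nu_i^\circ$.

Suppose $a$ also divides $f_j$, with $j\ne i$.
Then $w_a$ vanishes on $\nu_i^\circ+\nu_j^\circ$.
By Theorem~\ref{compat}.\ref{compat rank}, $\nu_i^\circ$ spans $V^*$ if $\nu_i$ is real and spans $\delta_i^\perp$ if $\nu_i$ is imaginary.
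The hyperplanes $\delta_i^\perp$ are distinct because $B\delta_i=-2\nu_i$.
So $\nu_i^\circ+\nu_j^\circ$ has interior points, and it contains a generic point $\chi$ of a $\g$-vector cone.
By Lemma~\ref{top}, $\br{\chi,\cdot\,}$ vanishes on $\supp a_\chi$, so $a_\chi=x^\kappa$.
Thus $a\in\U$ is a Laurent monomial in a cluster, and it must be the cluster monomial $\thet_\kappa$.
Now $w_a=\cd\kappa\cdot$, so $\kappa\in\nu_i^{\circ\circ}\cap\nu_j^{\circ\circ}$.
By Lemma~\ref{fan} this is an intersection of two distinct rays, so $\kappa=0$ and $a=1$.

By (F4) and \eqref{square}, each $f_i$ with $i\in J$ is therefore a unit times a square.
Comparing terms of weight $0$ gives $\nu_i\in2P$, although $\nu_i$ is primitive.
This contradiction completes the proof of Assertion~\ref{dense prod}.\qed

\subsection{Proof of Theorem~\ref{all W}}
Write points of $V^*$ as pairs $(p,q)\in\R^r\times\R^r$.
Mutating at $1,\ldots,r$ turns $B$ into $-B$, and exchanging the two blocks of indices restores $B$.
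The resulting map on $V^*$ is
\[\tau(p,q)=(q+2p-A[p]_+,\,-p).\]
It permutes the $\g$-vector cones.

We first show that $\Theta=P$.
Define matrices by $U_{-1}=0$, $U_0=I$, and $U_{k+1}=(2I-A)U_k-U_{k-1}$.
Color the Dynkin diagram of $A$ properly with two colors, and form the product of the simple reflections of each color.
Apply these two products alternately to the $j$th simple root, starting with the color opposite to that of $j$.
After $k$ steps we obtain the $j$th column of $U_{k-1}+U_k$, and the two summands are supported on opposite colors.
Let $m$ be the Coxeter number.
Each alternating product of $m$ factors gives a reduced word for the longest element \cite[Ch.~V, \S6, Exercise~2]{Bourbaki}.
So the root obtained is positive for $k<m$ and negative for $k=m$.
Therefore $U_k\ge0$ for $k<m$, and $U_{m-1}=0$.

For $(p,q)\in D$ and $k\le m$, induction now shows that the first component of $\tau^k(p,q)$ is $U_kp+U_{k-1}q$.
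Hence $\tau^m(p,q)=(-U_{m-2}p,-U_{m-2}q)\in-D$.
So a $\g$-vector cone contains a vector with all coordinates negative.
The $\g$-vectors therefore span $V^*$ as a convex cone, and $\Theta=P$.
By Lemma~\ref{coherent}, $\tau$ preserves compatibility.

We have $C=\{(-c,c):c\ge0\}$, which $\tau$ fixes pointwise.
For $c\ge0$ we have $\tau^k(-kc,(k+1)c)=(0,c)\in D$.
So for each $k\geq0$ the vectors $(-kc,(k+1)c)$ lie in one $\g$-vector cone.
Dividing by $k$ and passing to the limit gives $C\subseteq C^\circ$.
Conversely, let $(p,q)\in C^\circ$.
By Lemma~\ref{coherent}, for every $k\in\Z$ the first component of $\tau^k(p,q)$ is nonpositive.
So $\tau$ acts linearly along this orbit, and that component equals $p+k(p+q)$.
This forces $p+q=0$.
Thus $C^\circ=C$, and $C=C^{\circ\circ}$ is null by Theorem~\ref{compat}.\ref{compat null}.
The elements of $Q^+\cap L^\perp$ are the nonempty sums of the $\delta_i$.

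For every generic $\chi\in D$ there is a broken line for $\omega_i$ ending at $\chi$ that bends on $\alpha_i^\perp$ and then on $\alpha_{r+i}^\perp$.
In the coordinates $i$ and $r+i$, its exponents are $(-1,1)$, $(-1,-1)$, and $(1,-1)$.
Its weight is $\delta_i$, so $x^{\omega_i}\hy^{\delta_i}\in Wx^{\omega_i}$.
As in the proof of Theorem~\ref{orbit}, this monomial is carried to $x^{\omega_i}$ by simple reflections, each of which lowers the weight.
The last of them moves $x^{\omega_i}$, so it belongs to the facet $E$ opposite $\omega_i$.
Thus $E$ is a mirror and $\delta_E\le\delta_i$ coordinatewise, which forces $\delta_E=\delta_i$.
Finally, $B\delta_i=-\sum_ja_{ji}\omega_j$.
So $s_E$ sends $\omega_i$ to $\omega_i-\sum_ja_{ji}\omega_j$ and fixes the other $\omega_j$.
This is the $i$th simple reflection of the Weyl group of $A$.\qed

\end{document}
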